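\documentclass[10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{thmdef}{Theorem/Definition}
\newtheorem*{theorem2}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Weight filtrations, completed squares, and iterated logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haiden, Katzarkov, Kontsevich, and Pandit constructed a weight filtration in any modular lattice of finite length, and showed that its iteration governs the gradient flow on the metrics of a semistable quiver representation.
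We give short proofs of both theorems.
The flow is controlled by one identity, which shows that a square-integrable perturbation of the representation does not change the asymptotics.
The filtration is found by minimizing finitely many quadratic forms.
\end{abstract}

\tableofcontents

\section{Introduction}

We give elementary proofs of the two main results of Haiden--Katzarkov--Kontsevich--Pandit~\cite{hkkp}, in their original generality.
One is the existence and uniqueness of the weight filtration \cite[Theorem~4.9]{hkkp}.
The other, whose statement depends on the first, is the description of a gradient flow by iterated logarithms \cite[Theorem~5.11]{hkkp}.
No result of \cite{hkkp} is used.
We assume only calculus, linear algebra, and the textbook facts on modular lattices listed in Subsection~\ref{sec_compl}.

\subsection{Background}

Let $Q$ be a finite quiver with numbers $m_i>0$ and $\theta_i\in\RR$ at its vertices.
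Let $E=\bigoplus_i E_i$ be a finite-dimensional complex representation, with maps $\phi_\alpha$, $\alpha\in Q_1$, and with a reference Hermitian metric on each $E_i$.
Any other metric is a family $h=(h_i)$ of positive definite operators.
The flow in question is
\begin{equation}\label{flow}
m_ih_i^{-1}\dot h_i=\sum_{\alpha:i\to j}h_i^{-1}\phi_\alpha^*h_j\phi_\alpha-\sum_{\alpha:j\to i}\phi_\alpha h_j^{-1}\phi_\alpha^*h_i-\theta_i .
\end{equation}
For a subrepresentation $W$ put $\theta(W)=\sum\theta_i\dim W_i$.
We assume that $E$ is \textbf{semistable}: $\theta(E)=0$, and $\theta(W)\leq0$ for all $W$.
When $\theta=0$ this is no restriction.
By King~\cite{king}, the flow has a fixed point exactly when $E$ is polystable.
The problem is to describe how $h$ diverges otherwise.

We know of two solutions.
The original one~\cite{hkkp} proves a maximum principle for \eqref{flow} and applies it to approximate solutions, which are built recursively from solutions of auxiliary flows.
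Lam~\cite{lam1} has recently treated the much more general moment map flows of reductive groups, using the {\L}ojasiewicz inequality and the reduction to a slice of Chen--Sun~\cite{chensun}; another proof of that reduction is in~\cite{lam2}.
His answer is in terms of the iterated balanced filtration of Ib\'a\~nez N\'u\~nez~\cite{in1}, and the statement for quivers then follows from the comparison theorem \cite[Theorem~1.6.1]{in2}.

\subsection{Weight filtration}

Let $L$ be a non-empty modular lattice of finite length.
A \textbf{valuation} on $L$ is a function $X:L\to\RR$ with $X(x\vee y)+X(x\wedge y)=X(x)+X(y)$.
It is \textbf{positive} if $X[x,y]:=X(y)-X(x)>0$ for all $x<y$.
Up to an additive constant, a positive valuation is the same as an additive map $K^+(L)\to\RR_{>0}$ in the notation of~\cite{hkkp}.

\begin{thmdef}
Let $X$ be a positive valuation on $L$.
There is exactly one chain $0=a_0<\dots<a_N=1$ with real labels $\lambda_1<\dots<\lambda_N$ which has the following properties.
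\begin{enumerate}
\item[(1)] $[a_{k-1},a_l]$ is complemented whenever $k\leq l$ and $\lambda_l-\lambda_k<1$.
\item[(2)] $\sum_k\lambda_kX[a_{k-1},a_k]=0$.
\item[(3)] Call a family of elements $b_k\in[a_{k-1},a_k]$ \textbf{admissible} if $[b_k,b_l]$ is complemented whenever $k<l$ and $\lambda_l-\lambda_k\leq1$. Every admissible family satisfies
\[
w(b):=\sum_k\lambda_kX[a_{k-1},b_k]\leq0 .
\]
\end{enumerate}
This labeled chain is the \textbf{weight filtration} of $(L,X)$.
\end{thmdef}

This is Theorem~\ref{thm_weight} below.
The version for artinian abelian categories is the case of a lattice of subobjects.

We prove existence by minimizing $\sum\lambda_k^2X[a_{k-1},a_k]$ subject to (1).
This replaces the Harder--Narasimhan theory, the triangle inequality for mass, and the topology on the space of filtrations used in~\cite{hkkp}.
The variational description itself is not new.
It is the definition for directed acyclic graphs in \cite[Section~3]{hkkp}, and in general it should be credited to Ib\'a\~nez N\'u\~nez~\cite{in1,in2}, who builds on Kempf~\cite{kempf}.
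Our uniqueness proof is the one in~\cite{hkkp}, shortened by a classical property of complemented intervals.

The admissible families with $w(b)=0$ form a new lattice $L'$, to which the theorem applies again.
After some number $n$ of rounds, the \emph{depth}, one arrives at the \emph{iterated weight filtration}, which is labeled by $\RR^n$ in lexicographic order (Subsection~\ref{sec_iter}).

\subsection{Asymptotics of the gradient flow}

Let $L$ be the lattice of subrepresentations $W\subset E$ with $\theta(W)=0$, let $X(W)=\sum m_i\dim W_i$, and let $F$ be the iterated weight filtration.
For $\nu\in\RR^n$ let $p_\nu$ be the orthogonal projector onto the orthogonal complement of $F_{<\nu}$ in $F_{\leq\nu}$.
For large $t$ define the \textbf{model metric}
\begin{equation}\label{model}
g(t)=\sum_\nu\ell^\nu(t)\,p_\nu,\qquad
\ell^\nu(t)=t^{\nu_1}(\log t)^{\nu_2}\cdots(\log^{(n-1)}t)^{\nu_n},
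\end{equation}
where $\log^{(k)}$ is the $k$-th iterate of $\log$.
We write $h\asymp g$ if $C^{-1}g\leq h\leq Cg$ for some constant $C>0$ and all large $t$.

\begin{theorem2}
Every solution $h$ of \eqref{flow} exists for all $t\geq0$ and satisfies $h\asymp g$.
In particular, for $v\in F_{\leq\nu}\setminus F_{<\nu}$,
\[
\log\langle v,h(t)v\rangle=\nu_1\log t+\nu_2\log\log t+\dots+\nu_n\log^{(n)}t+O(1).
\]
\end{theorem2}

This is Theorem~\ref{thm_asymp} below.
It shows that the form $h$ is $O(\ell^\nu)$ on $F_{\leq\nu}$ and $o(\ell^\nu)$ on $F_{<\nu}$, and that $F$ is the filtration of $E$ by rate of growth.
(The $*$-bimodules in the statement of \cite[Theorem~5.11]{hkkp} are an equivalent language for quivers.)

The difficulty is that $g$ need not solve \eqref{flow}, even up to an integrable error.
In \cite{hkkp} the metric is corrected.
Here we keep $g$ and \emph{correct the representation}.
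Completing a square shows that a change of $\phi$ costs only the square of its size, so any change in $L^2$ is harmless (Proposition~\ref{prop_comp}).
This is the new ingredient.
It removes the maximum principle and the auxiliary flows, and the correction is never differentiated.
The normal form of $\phi$ in Subsection~\ref{sec_red} and the recursion through $s=\log t$ are ideas of~\cite{hkkp} which we keep.

\subsection{Outline}

Section~\ref{sec_example} shows the method on an example and is not needed afterwards.
Section~\ref{sec_lattice} constructs the weight filtration and its iteration.
Section~\ref{sec_flow} proves the theorem on the flow.

\section{Zig-zag example}\label{sec_example}

Take $m_i=1$, $\theta=0$, and the following representation from~\cite{hkkp}:
\[
\CC\xrightarrow{\ 1/\sqrt2\ }\CC\xleftarrow{\ \ 1\ \ }\CC\xrightarrow{\ 1/\sqrt2\ }\CC .
\]
With $s=\log t$, the model metric is
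\[
g=\bigl(t^{1/2}s^{-1/2},\ t^{-1/2}s^{-1/2},\ t^{1/2}s^{1/2},\ t^{-1/2}s^{1/2}\bigr).
\]
Measured in $g$, the three arrows have squared norms $1/(2t)$, $1/(ts)$, $1/(2t)$.
For $h=g$ the right side of \eqref{flow} minus the left side is therefore
\[
\frac1{2ts}\,(1,-1,1,-1),
\]
which is not integrable.
Now multiply the two outer arrows by $\sqrt{1-1/s}$.
For this time-dependent representation $g$ is an exact solution.
The change in the arrows has squared norm $O(1/(ts^2))$, which is integrable.
Proposition~\ref{prop_comp} then gives $h\asymp g$ for every solution $h$ of the original flow.

\section{Weight filtrations in modular lattices}\label{sec_lattice}

In this section $L$ is a non-empty modular lattice of finite length with a positive valuation $X$.
We record a lemma on complemented intervals, prove the first theorem, and then iterate it.

\subsection{Complemented intervals}\label{sec_compl}

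A lattice is \textbf{complemented} if for each $x$ there is a $y$ with $x\wedge y=0$ and $x\vee y=1$.
We use three standard facts on modular lattices of finite length~\cite{birkhoff}.
\begin{itemize}
\item The \emph{transposed} intervals $[x\wedge y,y]$ and $[x,x\vee y]$ are isomorphic.
\item (Jordan--H\"older--Dedekind.) The steps of any two maximal chains can be matched bijectively so that matched steps are related by a sequence of transpositions. Hence the numbers $X[c_{k-1},c_k]$ are, up to order, the same for all maximal chains $c$.
\item The lattice is complemented if and only if $1$ is a join of atoms, and then all its intervals are complemented.
\end{itemize}

Write $x\lhd y$ if $x\leq y$ and $[x,y]$ is complemented.
The next lemma is familiar from the theory of Herrmann's skeleton~\cite{herrmann}.

\begin{lem}\label{lem_tol}
If $x\lhd y$ and $x'\lhd y'$, then $(x\vee x')\lhd(y\vee y')$ and $(x\wedge x')\lhd(y\wedge y')$.
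\end{lem}

\begin{proof}
If $z$ is an atom of $[x,y]$, then $[x\vee x',z\vee x']\cong[z\wedge(x\vee x'),z]\subset[x,z]$ has length at most one.
The symmetric statement holds for atoms of $[x',y']$.
So $y\vee y'$ is a join of atoms of $[x\vee x',y\vee y']$.
The second claim is dual.
\end{proof}

For a labeled chain $a$, let $a_{\leq\lambda}$ and $a_{<\lambda}$ be the largest $a_k$ with $\lambda_k\leq\lambda$ and $\lambda_k<\lambda$ respectively, or $0$ if there is none.
Suppose (1) holds.
Labels in a half-open interval of length one differ by less than one, so
\begin{equation}\label{para}
a_{\leq\lambda}\lhd a_{\leq\lambda+1},\qquad a_{<\lambda}\lhd a_{<\lambda+1}\qquad\text{for all }\lambda\in\RR.
\end{equation}
We may index a family $b$ by all real numbers, $b_\lambda\in[a_{<\lambda},a_{\leq\lambda}]$, since this interval is a point unless $\lambda$ is a label.
Then
\begin{equation}\label{adm}
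b\text{ is admissible}\iff b_\lambda\lhd b_{\lambda+1}\text{ for all }\lambda\in\RR .
\end{equation}
Indeed, $\Leftarrow$ follows by passing to subintervals.
For $\Rightarrow$, either $\lambda$ and $\lambda+1$ are both labels, or $[b_\lambda,b_{\lambda+1}]$ lies in one of the two intervals in \eqref{para}.

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm_weight}
Exactly one labeled chain in $L$ satisfies (1), (2), and (3).
\end{theorem}

\begin{proof}
We may assume $0\neq1$.

\underline{Existence.}
Allow repetitions among the $a_k$ and among the $\lambda_k$.
Condition (1) and the \emph{energy} $\sum\lambda_k^2X[a_{k-1},a_k]$ are preserved when we delete a trivial step, merge steps with equal labels, or subdivide a step keeping its label.
To minimize the energy subject to (1) we may thus restrict to maximal chains.
For a fixed maximal chain the energy is a positive definite quadratic form in the labels, and these range over the non-empty closed set
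\[
\lambda_1\leq\dots\leq\lambda_N,\qquad
\lambda_l-\lambda_k\geq1\ \text{ if $k<l$ and $[a_{k-1},a_l]$ is not complemented}.
\]
By Jordan--H\"older--Dedekind, only finitely many forms and sets occur.
So there is a minimizer $a$, which we write without repetitions.

Adding a constant to all labels preserves (1), and minimality gives (2).
Now let $b$ be admissible and let $\varepsilon>0$ be small.
Split the $k$-th step into $[a_{k-1},b_k]$ with label $\lambda_k-\varepsilon$ and $[b_k,a_k]$ with label $\lambda_k$.
To check (1), take two new steps, coming from $k\leq l$, whose labels differ by less than one.
If $\lambda_l-\lambda_k<1$, they span a subinterval of $[a_{k-1},a_l]$.
Otherwise $\lambda_l-\lambda_k=1$ and the steps are $[b_k,a_k]$ and $[a_{l-1},b_l]$, which span $[b_k,b_l]$.
In both cases the span is complemented.
The energy has changed by $-2\varepsilon w(b)+O(\varepsilon^2)$, so $w(b)\leq0$.

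\underline{Uniqueness.}
Let $a$ and $a'$ both satisfy (1)--(3).
Let $\delta$ be the least real number with $a'_{\leq\lambda}\leq a_{\leq\lambda+\delta}$ for all $\lambda$, and put
\[
b_{\lambda+\delta}=a_{<\lambda+\delta}\vee a'_{\leq\lambda},\qquad
b'_\lambda=a_{<\lambda+\delta}\wedge a'_{\leq\lambda}.
\]
These lie in $[a_{<\lambda+\delta},a_{\leq\lambda+\delta}]$ and $[a'_{<\lambda},a'_{\leq\lambda}]$ respectively.
By Lemma~\ref{lem_tol}, \eqref{para}, and \eqref{adm}, $b$ is admissible for $a$ and $b'$ is admissible for $a'$.
Since $X$ is a valuation,
\[
x_\lambda:=X[a_{<\lambda+\delta},b_{\lambda+\delta}]=X[b'_\lambda,a'_{\leq\lambda}]\geq0 .
\]
Minimality of $\delta$ gives a $\lambda$ with $a'_{\leq\lambda}\not\leq a_{<\lambda+\delta}$, that is, with $x_\lambda>0$.
Condition (3) for $a$ gives $\sum(\lambda+\delta)x_\lambda\leq0$, while (2) and (3) for $a'$ give $\sum\lambda x_\lambda\geq0$.
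Hence $\delta\leq0$, so $a'_{\leq\lambda}\leq a_{\leq\lambda}$ for all $\lambda$.
By symmetry $a=a'$.
\end{proof}

\subsection{Iterated weight filtration}\label{sec_iter}

We recall the definition from~\cite{hkkp} and check that it makes sense.
Let $a$ be the weight filtration.
The product $P=\prod_k[a_{k-1},a_k]$ is modular, of the same length as $L$.
By Lemma~\ref{lem_tol} the admissible families form a sublattice of $P$, and on it $w$ is a valuation with $w\leq0$.
Therefore
\[
L'=\{b\text{ admissible}\mid w(b)=0\}
\]
is a sublattice too.
It contains the bottom and top of $P$, by \eqref{para} and (2), and it carries the positive valuation $X'(b)=\sum_kX[a_{k-1},b_k]$.

If $L'$ is as long as $L$, it contains a maximal chain of $P$.
Each step of that chain changes a single component $b_k$ and leaves $w$ unchanged, which forces $\lambda_k=0$.
Every $k$ occurs, so there is at most one label, and $L$ is complemented by (1).

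The \textbf{iterated weight filtration} $F$ and its \textbf{depth} can now be defined by induction on length.
If $L$ is complemented, $F$ is the trivial filtration with label $0$, of depth zero.
Otherwise let $F'$ be the iterated weight filtration of $(L',X')$, of depth $n-1$.
Its components subdivide the steps of $a$, and $F$ is the resulting filtration, of depth $n$:
\begin{equation}\label{iter}
F_{\leq(\lambda,\nu)}=(F'_{\leq\nu})_\lambda,\qquad
F_{<(\lambda,\nu)}=(F'_{<\nu})_\lambda,\qquad (\lambda,\nu)\in\RR\times\RR^{n-1}.
\end{equation}

\section{Gradient flow on quiver representations}\label{sec_flow}

The first subsection gives a criterion for $h\asymp g$.
The others verify it for the model metric, without further use of differential equations.

Put $A=\prod_i\End(E_i)\subset\End(E)$, with the traces
\[
\tau(b)=\sum_i m_i\tr b_i,\qquad\theta(b)=\sum_i\theta_i\tr b_i .
\]
A \textbf{tuple} is an element of $\End(E)^{Q_1}$, for example $\phi$.
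Operators multiply tuples componentwise on either side.
For tuples $x,y$ and an operator $b$ we set
\[
\langle x,y\rangle=\sum_\alpha\tr(x_\alpha^*y_\alpha),\qquad
\mu_x(b)=\langle x,[x,b]\rangle=\sum_\alpha\tr\bigl(b\,[x_\alpha^*,x_\alpha]\bigr),
\]
and $|x|^2=\langle x,x\rangle$.

\subsection{Completing the square}

We compare two metrics through $\tau(g^{-1}h)$.
For two solutions of the same flow this device is due to Donaldson~\cite{donaldson}, and Harada--Wilkin~\cite{hw} used it for quivers.
We introduce a free tuple $\chi$ by completing a square, as one does for Riccati equations in control theory.

\begin{prop}[Comparison]\label{prop_comp}
Solutions of \eqref{flow} exist for all $t\geq0$.
Let $g:[T,\infty)\to A$ be a smooth curve of commuting positive definite operators.
Suppose there is a continuous curve of tuples $\chi$ such that
\begin{gather}
g^{1/2}\phi g^{-1/2}-\chi\in L^2,\label{L2}\\
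\epsilon_t(b):=\mu_\chi(b)-\theta(b)-\tau(g^{-1}\dot g\,b)\in L^1\label{L1}
\end{gather}
as functions of $t$, the latter for every self-adjoint $b\in A$.
Then $h\asymp g$ for every solution $h$.
\end{prop}

\begin{proof}
Put $u=g^{-1/2}hg^{-1/2}$ and $\psi=g^{1/2}\phi g^{-1/2}$.
Differentiating $\tau(u)=\tau(g^{-1}h)$ and using \eqref{flow}, we get
\begin{equation}\label{square}
\begin{split}
\frac{d}{dt}\tau(u)
&=|u^{1/2}\psi|^2-|u\psi u^{-1/2}|^2-\theta(u)-\tau(g^{-1}\dot g\,u)\\
&=|u^{1/2}(\psi-\chi)|^2-|u\psi u^{-1/2}-\chi u^{1/2}|^2+\epsilon_t(u).
\end{split}
\end{equation}
For the second equality, note that both squares have the cross term $-2\re\langle\chi,u\psi\rangle$, and that $\mu_\chi(u)=|\chi u^{1/2}|^2-|u^{1/2}\chi|^2$.
Since $u$ is positive, its norm is at most a constant times $\tau(u)$.
Dropping the negative square gives
\[
\frac{d}{dt}\log\tau(u)\leq C\bigl(|\psi-\chi|^2+\|\epsilon_t\|\bigr)\in L^1 ,
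\]
so the eigenvalues of $u$ are bounded above.
Also, by \eqref{flow},
\[
\frac{d}{dt}\sum_im_i\log\det u_i=-\theta(1)-\tau(g^{-1}\dot g)=\epsilon_t(1)\in L^1,
\]
so they are bounded away from zero.
Thus $h\asymp g$.

The same two estimates with $g=1$ and $\chi=\phi$ keep $h$ in a compact set of metrics on every bounded time interval.
This gives existence for all $t\geq0$.
\end{proof}

\subsection{Star-algebras and King's theorem}

In the induction the algebra $A$ will shrink.
So we consider \textbf{triples} $(B,\theta,\phi)$, where $B\subset\End(E)$ is a unital $*$-subalgebra, $\theta$ is a trace on $B$ which is real on self-adjoint elements, and $\phi$ is any tuple.

Projectors are always orthogonal and are identified with their images.
There is an orthogonal decomposition $E=\bigoplus V_j\otimes U_j$ with $B=\prod\End(V_j)$.
The projectors in $B$ are the subspaces $\bigoplus W_j\otimes U_j$ with $W_j\subset V_j$, and the value of a trace on such a projector is a linear combination of the $\dim W_j$.
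Thus $\theta$ is a valuation which is invariant under the group $B^\times$ of invertible elements.
Linear algebra with these subspaces can be done in each $V_j$ separately, and so stays within $B$.

A projector $p$ is \textbf{invariant} if $(1-p)\phi p=0$.
The triple is \textbf{semistable} if $\theta(1)=0$ and $\theta(p)\leq0$ for all invariant $p\in B$.
In that case
\[
L=\{p\in B\text{ an invariant projector}\mid\theta(p)=0\}
\]
is closed under sums and intersections, hence is a modular lattice of finite length.
For $q\leq q'$ in $L$ and $e=q'-q$, the \textbf{compression} $(eBe,\theta,e\phi e)$ is a semistable triple on $eE\cong q'E/qE$.
The map $p\mapsto q+p$ identifies its lattice with $[q,q']$.

The next lemma is King's theorem~\cite{king}, which is also an input to~\cite{hkkp}.
Since we need real $\theta$, we include the usual Kempf--Ness argument~\cite{kn}.

\begin{lem}\label{lem_king}
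Let $(B,\theta,\phi)$ be semistable.
\begin{enumerate}
\item[(i)] If $\mu_\phi=\theta$ on $B$, then $L$ consists of the projectors in $B$ which commute with $\phi$. In particular $L$ is complemented.
\item[(ii)] If $L$ is complemented, then $\mu_\phi=\theta$ on $B$ after conjugating $\phi$ by an element of $B^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $\mu_\phi(p)=|(1-p)\phi p|^2-|p\phi(1-p)|^2$.

For (ii), write $E$ as a direct sum of atoms of $L$, and conjugate so that the sum is orthogonal.
Both $\mu_\phi$ and $\theta$ vanish on the off-diagonal blocks of $B$, so we may assume $L=\{0,1\}$.
Consider $S(b)=|b\phi b^{-1}|^2+\theta(\log b^*b)$ on $B^\times$.
It depends only on $b^*b$ up to scale, so all its values are taken at elements $e^x$ with $x$ self-adjoint and $\tr x=0$.
If $\phi^{(d)}$ is the component of $\phi$ in the $d$-eigenspace of $[x,\cdot\,]$, then
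\begin{equation}\label{ray}
S(e^{sx})=\sum_de^{2sd}|\phi^{(d)}|^2+2s\,\theta(x).
\end{equation}
This is convex in $s$.
For $x\neq0$ we claim that it tends to $+\infty$ with $s$.
That is clear if $\phi^{(d)}\neq0$ for some $d>0$.
Otherwise, let $c_1<\dots<c_k$ be the eigenvalues of $x$, where $k\geq2$.
The spectral projectors $q_j$ for $(-\infty,c_j]$ are invariant, so $\theta(q_j)<0$ for $j<k$, and $\theta(x)=-\sum_{j<k}(c_{j+1}-c_j)\theta(q_j)>0$.

The set of $x$ with $S(e^x)\leq S(1)$ is thus closed, star-shaped about $0$, and contains no ray from $0$.
So it is compact, and $S$ has a minimum.
The second term of $S$ is a homomorphism $B^\times\to\RR$, so after conjugating $\phi$ the minimum is at $1$.
Differentiating \eqref{ray} at $s=0$ gives $\mu_\phi(x)=\theta(x)$, and both sides vanish on scalars.
\end{proof}

\subsection{The reduced triple}\label{sec_red}

We now realize $L'$ as the lattice of another triple.
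Let $(B,\theta,\phi)$ be semistable with $B\subset A$, and let $a$ be the weight filtration of $(L,\tau)$.
Put
\[
e_\lambda=a_{\leq\lambda}-a_{<\lambda},\qquad r=\sum_\lambda\lambda e_\lambda .
\]
Grade operators and tuples by the eigenvalues of $[r,\cdot\,]$, and write $x_d$ for the part of $x$ of degree $d$.
Different degrees are orthogonal, and traces on $B$ vanish in non-zero degrees.
Since the $a_{\leq\lambda}$ are invariant, $\phi=\sum_{d\leq0}\phi_d$.
Define
\[
Z=\{b\in B\mid[\phi_0,b]=[\phi_0,b^*]=0\},\qquad H=[\phi_0,B]^\perp .
\]
Then $Z$ is a graded $*$-algebra and $H$ is a graded space of tuples.
Multiplication by $Z$ on either side preserves $[\phi_0,B]$, hence also $H$.
Let $B'$ be the degree zero part of $Z$.
It commutes with $r$, so $\theta'(b)=\tau(rb)$ is a trace on $B'$, real on self-adjoint elements.

We say that $\phi$ is in \textbf{normal form} if
\[
\mu_{\phi_0}=\theta\text{ on }B,\qquad \phi_d\in H\text{ for all }d<0 .
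\]

\begin{lem}\label{lem_normal}
Some $B^\times$-conjugate of $\phi$ is in normal form.
\end{lem}

\begin{proof}
We conjugate only by elements preserving each subspace $a_{\leq\lambda}$, so that $a$ remains the weight filtration.
The intervals $[a_{<\lambda},a_{\leq\lambda}]$ are complemented, and Lemma~\ref{lem_king}(ii) for the compressions to the $e_\lambda$ achieves the first condition.
Now run through the finitely many negative degrees $d$ in decreasing order.
Choose $\xi\in B$ of degree $d$ with $\phi_d-[\phi_0,\xi]\in H$.
Conjugation by the unipotent element $1+\xi$ subtracts $[\phi_0,\xi]$ from $\phi_d$ and leaves the higher degrees unchanged.
\end{proof}

\begin{prop}\label{prop_red}
Let $\phi$ be in normal form.
Then $\phi_d=0$ for $-1<d<0$, and the triple $(B',\theta',\phi_{-1})$ is semistable.
The map $p\mapsto(a_{<\lambda}+pe_\lambda)_\lambda$ is an isomorphism from its lattice to $L'$, and it takes $\tau$ to $X'$.
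\end{prop}

\begin{proof}
Let $q\leq q'$ belong to $L\cap B'$, and put $e=q'-q$ and $\eta=e(\phi-\phi_0)e\in H$.
We claim that
\begin{equation}\label{split}
q\lhd q'\iff\eta=0 .
\end{equation}
If $\eta=0$, Lemma~\ref{lem_king}(i) applies to the compression to $e$.
Conversely, suppose that the lattice of this compression is complemented.
It contains the $ea_{\leq\lambda}$, since these are invariant under $e\phi e$ and $\theta=\mu_{\phi_0}$ vanishes on $B'$.
In this lattice choose a complement $W_\lambda$ of $ea_{<\lambda}$ in $ea_{\leq\lambda}$.
It is a graph over $ee_\lambda E$, so there is a $\xi\in eBe$, with components of negative degree only, such that $W_\lambda=(e+\xi)e_\lambda E$ for all $\lambda$.
Invariance of the $W_\lambda$ means that $(\phi_0+\eta)(e+\xi)=(e+\xi)\phi_0$, or
\[
\eta+[\phi_0,\xi]+\eta\xi=0 .
\]
If $\eta$ were non-zero, its component of highest degree would be $\eta_d=-[\phi_0,\xi_d]$, which lies in $H\cap H^\perp=0$.
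This proves \eqref{split}.

For $\lambda<\lambda'<\lambda+1$ we have $a_{<\lambda}\lhd a_{\leq\lambda'}$ by (1), so $e_\lambda\phi e_{\lambda'}=0$ by \eqref{split}.
This is the first assertion.

By Lemma~\ref{lem_king}(i) for the compressions to the $e_\lambda$, the formula $b_\lambda=a_{<\lambda}+pe_\lambda$ is an order isomorphism between projectors $p\in B'$ and families $b_\lambda\in[a_{<\lambda},a_{\leq\lambda}]$.
For $e=b_{\lambda+1}-b_\lambda$ the first assertion gives
\[
e(\phi-\phi_0)e=e_\lambda(1-p)\,\phi_{-1}\,p\,e_{\lambda+1}.
\]
By \eqref{adm} and \eqref{split}, $b$ is therefore admissible exactly when $p$ is invariant under $\phi_{-1}$.
Finally, $w(b)=\theta'(p)$ and $X'(b)=\tau(p)$.
So (2) and (3) say that $(B',\theta',\phi_{-1})$ is semistable, and its lattice is $L'$.
\end{proof}

\subsection{Asymptotics}

Any semistable triple with $B\subset A$ has a model metric $g(t)\in B$, defined by \eqref{model} from the iterated weight filtration of $(L,\tau)$.
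Write $B\phi B$ for the linear span of the tuples $b\phi c$ with $b,c\in B$.

\begin{prop}\label{prop_chi}
Let $(B,\theta,\phi)$ be semistable with $B\subset A$.
After conjugating $\phi$ by an element of $B^\times$, there is a bounded continuous curve $\chi:[T,\infty)\to B\phi B$ such that the model metric satisfies \eqref{L2}, and satisfies \eqref{L1} for all self-adjoint $b\in B$.
\end{prop}

\begin{proof}
We use induction on the depth.
In depth zero $g=1$, and by Lemma~\ref{lem_king}(ii) we can take $\chi=\phi$.

Otherwise put $\phi$ in normal form.
Conjugation by $(B')^\times$ fixes $r$ and $\phi_0$ and preserves the normal form.
By Proposition~\ref{prop_red} and induction, we may therefore assume that the statement holds for $(B',\theta',\phi_{-1})$ itself, with curves $g'(s)$ and $\chi'(s)$.
Since $\chi'(s)\in B'\phi_{-1}B'$, it lies in $H$ and has degree $-1$.
By \eqref{iter},
\[
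g(t)=t^rg'(s),\qquad s=\log t .
\]
We set
\begin{equation}\label{chi}
\chi(t)=\phi_0+t^{-1/2}\chi'(s)+t^{-1}\kappa(s),
\end{equation}
where $\kappa$ is a bounded continuous curve in $[\phi_0,B]$ to be chosen below.
Then $\chi$ is bounded and lies in $B\phi B$.

\underline{The $L^2$ condition.}
The operator $g'(s)$ commutes with $r$ and $\phi_0$, and $g'(s)^{\pm1}$ is bounded by a power of $s$.
Apart from $\phi_0$ and $\phi_{-1}$, all components of $\phi$ have degree less than $-1$.
So for some $\delta>0$
\[
g^{1/2}\phi g^{-1/2}-\chi=t^{-1/2}\bigl((g')^{1/2}\phi_{-1}(g')^{-1/2}-\chi'\bigr)(s)+O(t^{-1/2-\delta}).
\]
Since $dt/t=ds$, this is square-integrable.

\underline{The $L^1$ condition.}
The error term of the reduced triple,
\[
\epsilon'_s(b)=\mu_{\chi'}(b)-\tau(rb)-\tau\Bigl((g')^{-1}\frac{dg'}{ds}\,b\Bigr),
\]
makes sense for all $b\in B$.
It is bounded in $s$ and depends only on the degree zero part of $b$.
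Now let $b$ be self-adjoint.
Expanding $\mu_\chi$ and using $\mu_{\phi_0}=\theta$ and $\chi'\perp[\phi_0,b]$, we find
\begin{equation}\label{err}
\epsilon_t(b)=t^{-1}\Bigl(\epsilon'_s(b)+2\re\langle\kappa(s),[\phi_0,b]\rangle\Bigr)+O(t^{-3/2}).
\end{equation}
If $[\phi_0,b]=0$, then $b\in Z$ and its degree zero part lies in $B'$.
Then $\epsilon'_s(b)$ is integrable in $s$ by induction, and \eqref{err} is integrable in $t$.

It remains to treat $b\in Y$, where $Y$ is a complement to the kernel of $[\phi_0,\cdot\,]$ in the real vector space of self-adjoint elements of $B$.
The form $\re\langle\cdot,\cdot\rangle$ is an inner product on $[\phi_0,Y]\cong Y$.
So there is a unique $\kappa(s)\in[\phi_0,Y]$ for which the coefficient of $t^{-1}$ in \eqref{err} vanishes for all $b\in Y$.
It depends linearly on $\epsilon'_s$, hence is bounded and continuous.
\end{proof}

The term $\kappa$ plays the role of the Green's operator correction in \cite[Section~5.4]{hkkp}.
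As it is added to the representation and not to the metric, no estimate on it beyond boundedness was needed.

\begin{theorem}\label{thm_asymp}
Let $E$ be a semistable representation of $Q$ with model metric $g$.
Every solution $h$ of \eqref{flow} exists for all $t\geq0$ and satisfies $h\asymp g$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop_chi} with $B=A$ and Proposition~\ref{prop_comp} prove this for some conjugate $b\phi b^{-1}$, $b\in A^\times$.
Conjugation replaces a solution $h$ by $(b^{-1})^*hb^{-1}$ and $F$ by $bF$.
Since $\ell^\nu=o(\ell^{\nu'})$ for $\nu<\nu'$, we have, uniformly in $v\in E$,
\[
\langle v,g(t)v\rangle\asymp\sum_\nu\ell^\nu(t)\dist(v,F_{<\nu})^2 ,
\]
where $\nu$ runs over the labels of $F$.
The right side changes by a bounded factor when $(v,F)$ is replaced by $(bv,bF)$.
So the statement for $b\phi b^{-1}$ implies the statement for $\phi$.
\end{proof}

For $v\in F_{\leq\nu}\setminus F_{<\nu}$ the last display gives $\langle v,h(t)v\rangle\asymp\ell^\nu(t)$.
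Taking logarithms yields the expansion stated in the introduction.

\end{document}
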